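\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\begin{document}

\title{Reflection Positivity and Guaranteed DMRG Acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The infinite-system density matrix renormalization group (DMRG) is fast only if the wave function of each longer chain can be predicted. Existing predictions rest on numerical evidence. I prove that, for antiferromagnetic chains of any spin, a matrix square root gives a prediction whose energy error, summed over a whole run, is at most a constant plus twice the summed cost of truncation. This holds for every number $M$ of block states and needs no gap. For gapped chains I prove that the growth algorithm converges. With $M$ polynomial in the length and the inverse accuracy, it finds the ground state without sweeps, and the number of eigensolver iterations per step is independent of length, accuracy and $M$. The $S=1$ Heisenberg chain with end fields is covered.
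\end{abstract}

\maketitle

\section{Introduction}

White's DMRG \cite{White92} has been the standard method for quantum chains for three decades. Its infinite-system version grows a chain from the center, two sites at a time, and keeps $M$ states for each half. Most of the work goes into an iterative search for the ground state of each new superblock, so the cost depends on the quality of the start vector.

During finite-system sweeps the previous state can be reused after a change of basis \cite{White96}. During growth it belongs to a shorter chain. Schollw\"ock \cite{Sch98} matched the block states of successive lengths and fixed their signs by Marshall's rule. For the ground state of a long $S=2$ chain this cut the number of Lanczos iterations from about 60 to about 7. His argument treats integer spin and assumes that the run is already near a fixed point \cite{OR95}. The product wave function method \cite{NO95} also relies on that fixed point. McCulloch's prediction \cite{McC08} needs no matching and is the present standard \cite{Sch11}.

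I know of no error bound for any of these predictions in a truncated run. Nor do I know of a proof that the growth algorithm itself approximates the ground state of a long interacting chain with polynomially many states. Polynomial-time algorithms for gapped chains exist \cite{LVV,Huang,ALVV}, but they are not DMRG. The difficulty is that each truncation spoils all later superblocks, and an estimate that loses a constant factor per step is soon useless.

In this paper I give both proofs for reflection-positive chains, which include nearest-neighbor antiferromagnets of any spin with anisotropy and dimerization. Theorem 1 bounds the prediction error with no assumption on the gap, on $M$ or on a fixed point. It also shows that the DMRG energy increment is a variational bound on the bulk energy. Theorem 2 proves convergence for gapped chains with a fixed number of iterations per step.

Two ingredients are known. The start vector is the mirror-symmetric case of an inverse-free variant that McCulloch tested in Ref.~\cite{McC08}. The inequality used to control it is that of Kennedy, Lieb and Shastry \cite{KLS}, which Lieb and Schupp applied to mirror-symmetric antiferromagnets \cite{LS}. It is known to compare exact ground state energies of different lengths \cite{WS}. The new observation is that this inequality survives DMRG truncation, and that one of its two trial states is the prediction.

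\section{Prediction Mechanism}

Consider an open, mirror-symmetric chain of $2n$ sites with real state spaces of dimension $d\ge2$. Let $\cH_n$ be the space of the first $n$ sites. Their Hamiltonian $K_n$ is built by
\begin{equation}
K_{n+1}=K_n+V_n+a,\qquad V_n=-\sum_\alpha X_{n\alpha}\otimes X_{n\alpha}\qquad(n\ge2).
\end{equation}
Here $V_n$ couples sites $n$ and $n+1$, and the real symmetric matrix $a$ acts on site $n+1$. The matrices $X_{n\alpha}=X_{n+2,\alpha}$ are real, each is symmetric or antisymmetric, and $\sum_\alpha\|X_{n\alpha}\|^2\le J$. The operator $K_2$ is any real symmetric matrix, and the first site may have a smaller dimension. This allows end fields and end spins.

Antiferromagnets take this form in the Marshall basis. Rotating every second spin by $\pi$ about the $y$ axis turns $\mathbf S\cdot\mathbf S$ into
\[
-S^x\otimes S^x-(iS^y)\otimes(iS^y)-S^z\otimes S^z .
\]
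Nonnegative XYZ couplings, alternating bond strengths and single-ion anisotropy are therefore included for every $S$. Mirror images are always taken in this basis.

Cut the chain into $p+q=2n$ sites with $p,q\ge2$, and number the right part from the right end. A state is then a real matrix $\Phi\in\cH_p\otimes\cH_q$, and the Hamiltonian $H_n$ of the $2n$ sites acts as
\begin{equation}\label{eq:H}
H_n\Phi=K_p\Phi+\Phi K_q-\sum_\alpha X_{p\alpha}\Phi X_{p\alpha}^T ,
\end{equation}
where the $X$ act on the sites next to the cut. Write $\cE(\Phi)$ for the energy of a normalized state. Let $E_n^0$ be the exact ground state energy and $e_0$ the bulk energy per site. Cutting a chain changes its energy by a bounded amount, so $E_n^0-2ne_0$ is bounded.

The growth algorithm starts from the block space $\cB_1=\cH_1$, with $M\ge d$. Step $n\ge2$ is as follows.
\begin{enumerate}
\item Put $\cW_n=\cB_{n-1}\otimes\mathbb R^d$. The superblock is $\cW_n\otimes\cW_n$, and $E_n$ is the lowest energy in it.
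\item The eigensolver returns a normalized superblock state $\Psi_n$, with error $r_n=\cE(\Psi_n)-E_n$.
\item The new block space $\cB_n\subset\cW_n$ is spanned by $M$ leading eigenvectors of $\Psi_n\Psi_n^T$, with ties broken arbitrarily. If $\dim\cW_n\le M$, then $\cB_n=\cW_n$.
\end{enumerate}
Let $P_n$ project onto $\cB_n$, and put
\[
\tilde\Psi_n=\frac{P_n\Psi_n}{\|P_n\Psi_n\|},\qquad t_n=\cE(\tilde\Psi_n)-E_n,\qquad I_n=E_n-E_{n-1}.
\]
For a converged eigensolver, $t_n$ is just the energy cost of the truncation.

\emph{Square-root rule.} Move the cut in $\tilde\Psi_n$ one site to the right. This regroups its coefficients into a matrix $\Phi_n\in\cW_{n+1}\otimes\cB_{n-1}$. Start the next diagonalization from
\begin{equation}\label{eq:rule}
G_{n+1}=(\Phi_n\Phi_n^T)^{1/2}.
\end{equation}
This is a normalized state of the new superblock, and it costs one singular value decomposition. It transforms correctly under every orthogonal change of block basis, so no signs have to be fixed and no states matched. Its guess error is $g_{n+1}=\cE(G_{n+1})-E_{n+1}\ge0$.

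\medskip\noindent\textbf{Theorem 1.} \emph{For every $M$, every $n\ge3$ and arbitrary eigensolver outputs:}

(a) \emph{The energy increment is variational: $I_n\ge2e_0$.}

(b) \emph{The guess error obeys}
\begin{equation}\label{eq:key}
g_{n+1}\le I_n-I_{n+1}+2t_n ,
\end{equation}
\emph{and hence, for all $n'\ge n$,}
\begin{equation}\label{eq:sum}
\sum_{j=n}^{n'}g_{j+1}\le I_n-2e_0+2\sum_{j=n}^{n'}t_j .
\end{equation}

(c) \emph{If the eigensolver is switched off after step $n$, so that $\Psi_j=G_j$ for $j>n$, then no weight is ever discarded again, and}
\begin{equation}\label{eq:off}
\cE(G_j)\le E_n+(j-n)(I_n+2t_n)\qquad(j>n).
\end{equation}

\medskip
By (\ref{eq:sum}), the mean guess error of a long run is asymptotically at most twice the mean truncation cost. This is true for integer and half-integer spin, and for critical chains.

The proof uses the following form of the inequality of Refs.~\cite{KLS,LS}. Write $|\Phi|=(\Phi^T\Phi)^{1/2}$ and $|\Phi^T|=(\Phi\Phi^T)^{1/2}$. These are the square roots of the right and left reduced density matrices.

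\medskip\noindent\textbf{Lemma 1.} \emph{Let $\Phi\in\mathcal U\otimes\mathcal U'$ be normalized, with $\mathcal U\subset\cH_p$, $\mathcal U'\subset\cH_q$, $p,q\ge2$ and $p+q$ even. Then $|\Phi^T|\in\mathcal U\otimes\mathcal U$ and $|\Phi|\in\mathcal U'\otimes\mathcal U'$ are normalized states of $2p$ and $2q$ sites, of equal rank, and}
\[
\cE(|\Phi^T|)+\cE(|\Phi|)\le2\cE(\Phi).
\]

\emph{Proof.} Write $\Phi=\sum_i\lambda_iu_iv_i^T$ with $\lambda_i>0$. Then $|\Phi^T|=\sum_i\lambda_iu_iu_i^T$ and $|\Phi|=\sum_i\lambda_iv_iv_i^T$. The $K$ terms of (\ref{eq:H}) contribute equally to both sides. Since $p$ and $q$ have the same parity, all three states have the same central bond. With $x^\alpha_{ij}=u_i^TX_{p\alpha}u_j$ and $y^\alpha_{ij}=v_i^TX_{p\alpha}v_j$, the right side minus the left side is $\sum_{\alpha,i,j}\lambda_i\lambda_j(x^\alpha_{ij}-y^\alpha_{ij})^2\ge0$. \hfill$\square$

\medskip
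\emph{Proof of Theorem 1.} Let $\Gamma_n$ be any normalized state of superblock $n$, with energy $E_n+t$. For $j\ge n$, let $\Gamma_{j+1}$ be the square root of the density matrix of the first $j+1$ sites of $\Gamma_j$. Let $\Gamma'_{j-1}$ be that of its last $j-1$ sites. Lemma 1 gives
\begin{equation}\label{eq:conc}
\cE(\Gamma_{j+1})+\cE(\Gamma'_{j-1})\le2\cE(\Gamma_j).
\end{equation}
The state $\Gamma'_{n-1}$ lies in $\cB_{n-1}\otimes\cB_{n-1}$, and therefore in the \emph{previous} superblock. Its energy is at least $E_{n-1}$, so
\begin{equation}\label{eq:first}
\cE(\Gamma_{n+1})\le E_n+I_n+2t .
\end{equation}
For $\Gamma_n=\tilde\Psi_n$ we have $\Gamma_{n+1}=G_{n+1}$, and (\ref{eq:first}) is (\ref{eq:key}).

For $j>n$ the matrix $\Gamma_j$ is symmetric. Its last $j-1$ sites thus have the same density matrix as its first $j-1$ sites. By construction this is also the density matrix of the first $j-1$ sites of $\Gamma_{j-1}$. Hence $\Gamma'_{j-1}=|\Gamma_{j-1}^T|$. For $j=n+1$ this state lies in superblock $n$ and has energy at least $E_n$. For $j\ge n+2$ it equals $\Gamma_{j-1}$, which is positive semidefinite.

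By (\ref{eq:conc}), the sequence $E_n,\cE(\Gamma_{n+1}),\cE(\Gamma_{n+2}),\dots$ is therefore concave. With (\ref{eq:first}),
\begin{equation}\label{eq:lin}
\cE(\Gamma_j)\le E_n+(j-n)(I_n+2t)\qquad(j>n).
\end{equation}
Take for $\Gamma_n$ a superblock ground state, so that $t=0$. Use $E_j^0\le\cE(\Gamma_j)$, divide by $j$ and let $j\to\infty$. This proves (a). Summing (\ref{eq:key}) and using (a) gives (\ref{eq:sum}).

Finally take $\Gamma_n=\tilde\Psi_n$. Both $\Gamma'_{n-1}$ and $\Gamma_n$ have rank at most $M$, and $\Gamma_{j+1}$ has the rank of $\Gamma'_{j-1}$. By induction all $\Gamma_j$ have rank at most $M$. Truncation leaves them unchanged, so $G_j=\Gamma_j$, and (\ref{eq:lin}) is (c). \hfill$\square$

\medskip
\emph{Extensions.} McCulloch found that his main formula, which inverts the previous center matrix, is more accurate on short chains than the square-root variant \cite{McC08}. The two can be combined by starting from the lowest state in their span. That start vector is never worse in energy than either guess. It satisfies (\ref{eq:key}), (\ref{eq:sum}) and Theorem 2, however ill-conditioned the inverse may be. Unfrustrated antiferromagnetic ladders are covered by treating a rung as one site.

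\section{Performance}

Assume from now on:

\medskip\noindent\textbf{(G)} For all large $n$, $H_n$ has a unique ground state $\psi_n$ and a gap of at least $\Delta>0$.

\medskip\noindent
We may take $\Delta\le J$. No gap is assumed for the superblocks.

Let $K$ be the projection of $K_n$ onto $\cW_n$, and $\kappa$ its lowest eigenvalue. Define
\[
BY=KY+YK+(J-2\kappa)Y .
\]
Then $B\ge J$, and $B$ is diagonal in the eigenbasis of $K$. One \emph{iteration} replaces a normalized superblock state $Y$ by the lowest state in
\begin{equation}\label{eq:dav}
\operatorname{span}\{Y,\ B^{-1}R\},
\end{equation}
where $R$ is the projection of $(H_n-\cE(Y))Y$ onto the superblock. This is a simple form of Davidson's method \cite{Dav}, and it costs $O(M^3)$ operations. Put
\[
\beta=\frac{\Delta}{31J},\qquad \gamma=\frac{\beta}{\ln d},\qquad
k=\Big\lceil\frac{40J}{\Delta}\ln\frac{52J}{\Delta}\Big\rceil .
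\]

\medskip\noindent\textbf{Theorem 2.} \emph{Under (G) there are constants $n_*$ and $C$, depending only on the Hamiltonian, with the following property. Solve the superblocks with $n\le n_*$ exactly. In each later step, either solve exactly or make at least $k$ iterations, starting from $G_n$ or from a state of lower energy. Then, for all $M$ and all $n>n_*$ with $Cn^2M^{-\gamma}\le\Delta/4$,}
\begin{align}
E_n-E_n^0&\le Cn^2M^{-\gamma},\label{eq:T2a}\\
g_n+(I_n-2e_0)&\le C\,(nM^{-\gamma}+e^{-\beta n}).\label{eq:T2b}
\end{align}

Given $n$ and $\epsilon\le\Delta/4$, choose $M=\lceil(Cn^2/\epsilon)^{1/\gamma}\rceil$. Growth then costs $O(nM^3)$ operations. By Lemma 3 below, $O(\ln(\Delta/\epsilon))$ further iterations in the last step give a state with total energy error at most $2\epsilon$. Its infidelity is at most $2\epsilon/\Delta$. The theorem includes White's original algorithm, in which every superblock is solved exactly.

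The proof needs three estimates, for the exact chains, the eigensolver and the truncation. Let $\lambda_1\ge\lambda_2\ge\dots$ be the singular values of a state at the central cut, and $\|\cdot\|_1$ their sum. Call a normalized state of $2n$ sites \emph{low} if its energy is at most $E_n^0+\Delta/4$. By (G), a low state makes an angle of at most $30^\circ$ with $\pm\psi_n$. Any two low states therefore have overlap at least $1/2$ in modulus.

\medskip
\emph{Exact chains.} Put $I_n^0=E_n^0-E_{n-1}^0$.

\medskip\noindent\textbf{Lemma 2.} \emph{There are $\mu,C_1>0$ such that, for all large $n$,}

(i) \emph{every low state has $\lambda_1\ge\mu$;}

(ii) $0\le I_n^0-2e_0\le C_1e^{-\beta n}$.

\medskip
\emph{Proof.} By Lemma 1 the bounded sequence $\sigma_n=E_n^0-2ne_0$ is concave. It therefore increases to a limit $\sigma_\infty$, and $I_n^0$ decreases to $2e_0$. Fix $q_0\ge2$ such that $\sigma_\infty-\sigma_{q_0}\le\Delta/4$ and (G) holds from $q_0$ on.

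For $p+q=2n$ with $p\ge q\ge q_0$, let $Q_{p,n}$ be the square root of the density matrix of the first $p$ sites of $\psi_n$. It is a state of $2p$ sites, of rank at most $d^q$. It is low, because Lemma 1 gives
\[
\cE(Q_{p,n})-E_p^0\le2\sigma_n-\sigma_p-\sigma_q\le\sigma_n-\sigma_q\le\Delta/4 .
\]

(i) Given a large $p$, choose $q\in\{q_0,q_0+1\}$ of the same parity. A low state $Y$ of $2p$ sites satisfies
\[
\tfrac12\le|\langle Y,Q_{p,n}\rangle|\le\lambda_1(Y)\,\|Q_{p,n}\|_1\le\lambda_1(Y)\,d^{(q_0+1)/2}.
\]

(ii) Put $p=2n-q_0$, $Q=Q_{p,n}$ and $Q'=Q_{p,n+1}$. Both states are low and positive semidefinite, so $\tr QQ'\ge1/2$. I improve this to exponential agreement of expectation values with Hastings' Gaussian filter \cite{Has}.

Let $O$ be a real symmetric operator on the first $n+2$ sites, and let $\langle O\rangle_n$ be its expectation in $\psi_n$. Put $\ell=p-n-1$ and $T=\ell/(2e^2J)$. With $f$ the centered Gaussian density of variance $T/\Delta$, define
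\[
\bar O=\int f(s)\,e^{iK_ps}Oe^{-iK_ps}\,ds .
\]
This operator acts on the first $p$ sites. If $K_p$ were replaced by $H_n$, the gap would give $\|(\bar O-\langle O\rangle_n)\psi_n\|\le\|O\|e^{-T\Delta/2}$.

By the Lieb--Robinson bound \cite{LR} for a nearest-neighbor chain, the two evolutions of $O$ differ by at most $\|O\|(2J|s|)^\ell/\ell!$. (One iterates Duhamel's formula over the $\ell$ bonds from site $n+2$ to site $p+1$.) For $|s|\le T$ this is at most $\|O\|e^{-\ell}$. The times $|s|>T$ have weight at most $2e^{-T\Delta/2}$, and there the difference is at most $2\|O\|$. Since $4e^2<30$,
\[
\|(\bar O-\langle O\rangle_n)Q\|=\|(\bar O-\langle O\rangle_n)\psi_n\|\le\xi:=6\|O\|e^{-\ell\Delta/30J}.
\]
The same bound holds for $Q'$ and $\langle O\rangle_{n+1}$, with the same $\bar O$. Evaluating $\tr(Q\bar OQ')$ in both ways gives
\begin{equation}\label{eq:loc}
|\langle O\rangle_n-\langle O\rangle_{n+1}|\le\frac{2\xi}{\tr QQ'}\le4\xi .
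\end{equation}

Let $F_j=K_j+V_j/2$, which acts on the first $j+1$ sites and has norm $O(j)$. Mirror symmetry of the unique ground state gives $E_n^0=\langle F_i\rangle_n+\langle F_j\rangle_n$ whenever $i+j=2n$ and $i,j\ge2$. Hence
\[
I_n^0-I_{n+1}^0=2\big(\langle F_{n+1}\rangle_n-\langle F_{n+1}\rangle_{n+1}\big)
+2\big(\langle F_{n-1}\rangle_n-\langle F_{n-1}\rangle_{n-1}\big).
\]
By (\ref{eq:loc}) this is $O(ne^{-n\Delta/30J})$. Summing from $n$ to infinity proves (ii). \hfill$\square$

\medskip
\emph{The eigensolver.} Write $\delta_n=E_n-E_n^0$ and suppose $\delta_n\le\Delta/4$. Let $A$ be the projection of $H_n-E_n$ onto the superblock. By the min-max principle, $A$ has a unique ground state $\Omega$ and a gap of at least $\Delta'=3\Delta/4$. The state $\Omega$ is low.

Let $V$ denote the central bond, so that $\|V\|\le J$. If $u$ is a lowest eigenvector of $K$, the state $uu^T$ has energy $2\kappa-\sum_\alpha(u^TX_{n\alpha}u)^2$. Thus
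\begin{equation}\label{eq:AB}
2\kappa-J\le E_n\le2\kappa,\qquad B-2J\le A\le B+J\le2B .
\end{equation}
Such spectral equivalence is the usual source of dimension-independent convergence for preconditioned eigensolvers \cite{KN}. The case needed here has a short proof.

\medskip\noindent\textbf{Lemma 3.} \emph{If $\delta_n\le\Delta/4$ and $r=\cE(Y)-E_n\le\Delta/4$, one iteration reduces the error to at most $(1-\Delta/40J)\,r$.}

\medskip
\emph{Proof.} Assume $r>0$. Put $R=(A-r)Y$, $Z=B^{-1}R$ and $z=\langle R,Z\rangle$. For $Y'=Y-Z/2$, (\ref{eq:AB}) and $B\ge J$ give
\[
\langle Y',(A-r)Y'\rangle\le-z/2,\qquad\|Y'\|\le1+\tfrac12\sqrt{z/J}.
\]
The error therefore falls by at least $z/[2(1+\frac12\sqrt{z/J})^2]$, which is an increasing function of $z$.

Let $\eta$ be the part of $Y$ orthogonal to $\Omega$. Then $\|\eta\|^2\le r/\Delta'\le1/3$, and
\[
\langle\eta,R\rangle=r(1-\|\eta\|^2)\ge\frac{2r}{3},\qquad
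\langle\eta,B\eta\rangle\le r+2J\|\eta\|^2\le\frac{11J}{3\Delta}\,r .
\]
The Cauchy--Schwarz inequality gives $z\ge z_0=4\Delta r/33J$. Since $z_0\le J$, the error falls by at least $2z_0/9\ge\Delta r/40J$. \hfill$\square$

\medskip
\emph{The truncation.} The next estimate is what keeps errors from feeding back. Its last term does not depend on the accumulated error $\delta_n$, and it is linear in $r_n$.

\medskip\noindent\textbf{Lemma 4.} \emph{There is $C_2$ such that, for all large $n$ and $M$, the conditions $\delta_n\le\Delta/4$ and $r_n\le\Delta/8$ imply}
\[
t_n\le\frac{13J}{\Delta}\,r_n+C_2M^{-\gamma}.
\]

\emph{Proof.} Let $w_m(Y)=\sum_{i>m}\lambda_i(Y)^2$. This is the squared distance from $Y$ to the matrices of rank at most $m$, and $w_m(Y)\le\|Y\|_1^2/m$.

I first bound $w_m(\Omega)$ by amplifying its overlap with a product state, as in Ref.~\cite{Has}. By Lemma 2(i) there is a normalized rank-one superblock state $Y$ with $\langle\Omega,Y\rangle=\lambda_1(\Omega)\ge\mu$. For $s\ge0$ the gap gives
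\[
\|e^{-sA}Y-\lambda_1(\Omega)\,\Omega\|\le e^{-s\Delta'}.
\]
In trace norm, the map $Y\mapsto e^{-sK}Ye^{-sK}$ has norm $e^{-2s\kappa}$, and $V$ has norm at most $J$. The Trotter formula and $E_n\le2\kappa$ then give $\|e^{-sA}Y\|_1\le e^{sJ}$. Therefore
\[
w_m(\Omega)^{1/2}\le\mu^{-1}\big(e^{sJ}m^{-1/2}+e^{-s\Delta'}\big).
\]
Choose $e^{s(J+\Delta')}=\sqrt m$ and $m=\lceil\sqrt M\rceil$. As $\Delta'/(J+\Delta')\ge3\Delta/7J$,
\[
w_m(\Omega)\le\omega:=4\mu^{-2}M^{-3\Delta/14J}.
\]
The part of $\Psi_n$ orthogonal to $\Omega$ has squared norm at most $r_n/\Delta'$, so
\begin{equation}\label{eq:tail}
w_m(\Psi_n)\le2\omega+\frac{8r_n}{3\Delta}.
\end{equation}
For large $M$ this is at most $1/2$.

Now split $\Psi_n=\Psi'+\Psi''$ with $\Psi'=P_n\Psi_n$. Then $\Psi'^T\Psi''=0$ and $\Psi'\Psi''^T=0$. Consequently only the central bond connects the two parts: $\langle\Psi',A\Psi''\rangle=\langle\Psi',V\Psi''\rangle$. Using $\lambda_{M+1}\le M^{-1/2}$ for $i\le m$, and $\lambda_{M+1}\le\lambda_i$ for $m<i\le M$, we get
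\[
|\langle\Psi',V\Psi''\rangle|\le J\lambda_{M+1}\sum_{i\le M}\lambda_i
\le J\big(\sqrt{m/M}+w_m(\Psi_n)\big).
\]
Expand $r_n=\langle\Psi_n,A\Psi_n\rangle$ and drop $\langle\Psi'',A\Psi''\rangle\ge0$. This gives
\[
\|\Psi'\|^2\,t_n\le r_n+2J\big(\sqrt{m/M}+w_m(\Psi_n)\big).
\]
With $\|\Psi'\|^2\ge1/2$ and (\ref{eq:tail}),
\[
t_n\le\Big(2+\frac{32J}{3\Delta}\Big)r_n+4J\big(\sqrt{m/M}+2\omega\big).
\]
The last term is $O(M^{-\Delta/5J})$, and $\gamma\le\Delta/5J$. \hfill$\square$

\medskip
\emph{Proof of Theorem 2.} Put $\Lambda_n=g_n+I_n-2e_0$. By Theorem 1(a), $\Lambda_n$ bounds both $g_n$ and $I_n-2e_0$. By Lemma 3 and the choice of $k$,
\begin{equation}\label{eq:theta}
r_n\le\frac{\Delta}{52J}\,g_n\qquad\text{whenever }\delta_n,\,g_n\le\Delta/4 .
\end{equation}
Choose $n_*\ge3$ such that Lemmas 2--4 apply from $n_*$ on and $3C_1e^{-\beta n_*}\le\Delta/4$. Let $n_0$ be the largest integer with $d^{n_0}\le M$. For large $C$, the condition of the theorem forces $n_0\ge n_*$ and makes $M$ large enough for Lemma 4.

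Up to step $n_0$ nothing is truncated. Thus $t_n=r_n$ for $n\le n_0$, and $\delta_n=0$ for $n\le n_0+1$. For $n_*\le n\le n_0$, Eq.~(\ref{eq:key}) and Lemma 2(ii) give
\[
g_{n+1}\le C_1e^{-\beta n}+2r_n .
\]
We have $r_{n_*}=0$, and $2r_n\le g_n/2$ whenever (\ref{eq:theta}) applies. Since $5/2\le3e^{-\beta}$, induction gives $g_n\le3C_1e^{-\beta n}\le\Delta/4$ for $n_*<n\le n_0+1$. So $\Lambda_n\le4C_1e^{-\beta n}$ in this range. In particular $\Lambda_{n_0+1}\le4C_1M^{-\gamma}$.

Take $C\ge\max(4C_1,2C_2)$. I claim that
\begin{equation}\label{eq:ind}
\Lambda_n\le CnM^{-\gamma},\qquad\delta_n\le Cn^2M^{-\gamma}
\end{equation}
for $n\ge n_0+1$, as long as $Cn^2M^{-\gamma}\le\Delta/4$. This holds at $n=n_0+1$. If it holds at $n$, then (\ref{eq:theta}) and Lemma 4 give $t_n\le g_n/4+C_2M^{-\gamma}$. By (\ref{eq:key}),
\[
\Lambda_{n+1}\le I_n-2e_0+2t_n\le\Lambda_n+2C_2M^{-\gamma}.
\]
Because $I_{n+1}^0\ge2e_0$, we also have
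\[
\delta_{n+1}=\delta_n+I_{n+1}-I_{n+1}^0\le\delta_n+\Lambda_{n+1}.
\]
These two inequalities give (\ref{eq:ind}) at $n+1$. Together with the untruncated range, this proves (\ref{eq:T2a}) and (\ref{eq:T2b}). \hfill$\square$

\medskip
\emph{The Haldane chain.} For any spin, (G) holds by perturbation theory at large easy-plane single-ion anisotropy (integer $S$), or at strong dimerization with strong end bonds \cite{FP}. It also holds for the isotropic $S=1$ chain. Define
\[
H_N^\pm=\sum_{i=1}^{N-1}\mathbf S_i\cdot\mathbf S_{i+1}-h\,(S_1^z\pm S_N^z),\qquad h=3/5 .
\]
For even $N$, $H_N^-$ is mirror symmetric in the Marshall basis, with $d=J=3$.

\medskip\noindent\textbf{Corollary.} \emph{Theorem 2 holds for the $S=1$ chains $H_{2n}^-$ without further hypothesis.}

\medskip
The gap comes from the computer-assisted work of Ref.~\cite{OAI}. Its proof uses these even chains, but its theorem is stated for odd ones, so I give the deduction. Let $Z_N^\pm(b)$ and $Z_N^\circ(b)$ be the partition functions of $H_N^\pm$ and of the ring, with a common energy shift per site. The main theorem and Secs.~2 and 3 of Ref.~\cite{OAI} give the following.

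\begin{enumerate}
\item For odd $N\ge1921$, the two lowest eigenvalues of $H_N^+$, counted with multiplicity, differ by more than $\Delta_0=(\ln10)/392$.
\item For $b>0$ there are a compact self-adjoint operator $\mathsf T_b$, a unitary $U$ commuting with it, and a vector $v_b$ with $\|v_b\|^2=e^{bh^2}$, such that for $N\ge4$
\[
Z_N^\circ=\tr\mathsf T_b^N,\qquad Z_N^-=\langle v_b,\mathsf T_b^Nv_b\rangle,\qquad Z_N^+=\langle v_b,\mathsf T_b^NUv_b\rangle .
\]
\item For $b_j=2^j\cdot49/4$ with $j\ge2$, the norm $\tau_j$ of $\mathsf T_{b_j}$ is a simple eigenvalue, and $U$ fixes its eigenvector. All other eigenvalues have modulus at most $\rho\tau_j$, where $\rho=0.312^{1/120}$. The ratio $\tau_{j+1}/\tau_j^2$ is at most 1 and tends to 1.
\end{enumerate}

\emph{Proof of the Corollary.} Let $N$ be even. Opening the ring, adding end fields and adding a site are bounded perturbations. Hence there is a constant $c$ with
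\begin{equation}\label{eq:Zlow}
Z_N^-(b_j),\ Z_{N+1}^+(b_j)\ \ge\ e^{-cb_j}Z_N^\circ(b_j)\ \ge\ e^{-cb_j}\tau_j^N .
\end{equation}
Letting $N\to\infty$ shows that the weight $a_j$ of $v_{b_j}$ on the leading eigenvector is at least $e^{-cb_j}$. So $Z_N^-(b_j)$ and $Z_{N+1}^+(b_j)/\tau_j$ both equal $a_j\tau_j^N$, up to a relative error $\rho^Ne^{(c+1)b_j}$.

Put $\nu=\ln(1/\rho)/(2c+3)$. For large $N$ choose $b=b_j$ in $(\nu N/2,\nu N]$. The relative errors at $b$ and $2b$ are then at most $e^{-b}$. The Gibbs purities $\Pi=Z(2b)/Z(b)^2$ of the two chains therefore satisfy
\begin{equation}\label{eq:pur}
\Pi_N^-=\frac{\tau_j^2}{\tau_{j+1}}\,\Pi_{N+1}^+\,\big(1+O(e^{-b})\big)\ge\Pi_{N+1}^+-O(e^{-b}).
\end{equation}

By item 3, $b_i^{-1}\ln\tau_i$ decreases to a limit $\phi$, and
\[
\epsilon_i:=\ln\tau_i-\phi b_i=\sum_{l\ge i}2^{i-l-1}\ln(\tau_l^2/\tau_{l+1})\to0 .
\]
The zero-temperature limit of (\ref{eq:Zlow}) shows that the shifted ground state energy of $H_{N+1}^+$ satisfies $E^+\le c-N\phi$. Fix $i$ with $\epsilon_i\le\nu\Delta_0/4$. Item 2 then gives
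\[
Z_{N+1}^+(b_i)\,e^{b_iE^+}=O(e^{N\epsilon_i})=O(e^{b\Delta_0/2}).
\]
By item 1, cooling from $b_i$ to $b$ multiplies the weight of each excited state, relative to the ground state, by at most $e^{-(b-b_i)\Delta_0}$. Hence $\Pi_{N+1}^+\ge1-O(e^{-b\Delta_0/2})$, and by (\ref{eq:pur}) the same holds for $\Pi_N^-$.

The largest Gibbs weight is at least the purity. The ratio of the second weight to the first is therefore $O(e^{-b\Delta_0/2})$. This proves (G) with $\Delta=\Delta_0/3$. \hfill$\square$

\section{Conclusion}

In the Marshall basis, the prediction for the next DMRG step and a trial state for the previous step are the two sides of one reflection inequality. This bounds the prediction error by the truncation cost for every spin and every $M$, including the $S=2$ chain of Ref.~\cite{Sch98} and the half-integer chains left open there. With a gap, the same inequality lets errors accumulate only polynomially. The growth algorithm then converges with a fixed number of iterations per step.

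The results concern ground states of reflection-positive chains in exact arithmetic. They do not cover excited states or general frustration, and for the isotropic $S=2$ chain Theorem 2 assumes (G). The constants $k$ and $\gamma$ are worst-case values, far from what is seen in practice, and I report no computations. It remains open whether, at fixed $M$, the unmodified algorithm stays accurate per site beyond the range of lengths in Theorem 2.

\end{document}
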